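\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Ergodic lattices of Eaton lenses from a parity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani proved that, for Eaton lenses of any radius $R<1/2$, the lattices with ergodic vertical flow form a set of Hausdorff dimension bigger than $3/2$.
We give a short proof of this theorem, based on a parity condition that forces successive periodic directions to drift by the same lattice vector.
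It uses no Teichm\"uller dynamics and no computation of the action of $\SL(2,\ZZ)$ on homology.
The lattices are explicit, and the argument gives dimension at least $5/2$ in every non-empty open set of admissible lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and statement of the results}
An Eaton lens is a disc that sends light back in the direction it came from.
A vertical ray entering on one side of the centre leaves, reversed, at the same distance on the other side.
Let $\sL=\SL(2,\RR)/\SL(2,\ZZ)$ be the space of planar lattices of covolume one.
We call $\Lambda\in\sL$ \emph{$R$-admissible} if the closed discs of radius $R$ around its points are disjoint, which is an open condition.
Turning these discs into Eaton lenses gives a configuration $L(\Lambda,R)$.
Its \emph{Eaton flow} is the motion along vertical light rays, and it is \emph{ergodic} if every measurable invariant set is Lebesgue null or has null complement.

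K.~Fr\k{a}czek and M.~Schmoll~\cite{FS1} showed that for almost every admissible lattice each ray stays in a band, so ergodicity fails.
M.~Artigiani~\cite{Art} showed that there are nevertheless many exceptions.

\begin{thm}[Artigiani]\label{thm:A}
For $0<R<1/2$, the $R$-admissible lattices whose Eaton flow is ergodic form a subset of $\sL$ of Hausdorff dimension bigger than $3/2$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:A}.
With one more paragraph, the same proof yields the following

\begin{thm}\label{thm:dim}
Let $R>0$ and let $U\subset\sL$ be a non-empty open set of $R$-admissible lattices.
The lattices in $U$ whose Eaton flow is ergodic form a set of Hausdorff dimension at least $5/2$.
\end{thm}

Both results come from an explicit sufficient condition for ergodicity.
We write $v\wedge w$ for the determinant of two vectors.

\begin{thm}\label{thm:parity}
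Let $\Lambda\in\sL$ be $R$-admissible.
Suppose that it contains primitive vectors $v_n=(a_n,b_n)$, with $b_n$ increasing to $+\infty$, such that
\begin{enumerate}[\upshape(a)]
\item $|v_n\wedge v_{n+1}|=2$ for all $n$;
\item $a_nb_n\to0$;
\item all limit points of $Rb_n-n$ in $\RR/2\ZZ$ lie in $\bigl[\frac3{10},\frac25\bigr]$.
\end{enumerate}
Then the Eaton flow on $L(\Lambda,R)$ is ergodic.
\end{thm}

Here is the idea.
To a lattice direction $v$ one attaches a vector $h(v)\in\Lambda$, by which many rays drift when $v$ is almost vertical.
In general $h(v)$ is hard to control, and we never compute it.
By~(c), the integers nearest to $Rb_n$ alternate in parity, and this forces $h(v_n)$ to be a fixed vector $h$, up to sign.
Invariant sets are then $h$-periodic, so any other drift matters only modulo $h$.
For topological reasons, the drift of $\frac12(v_n+v_{n+1})$ generates $\Lambda/\ZZ h$.

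\subsection{Outline of the paper}
Section~\ref{sec:background} describes the flat model and states the facts on Hausdorff dimension that we quote.
Section~\ref{sec:criterion} proves an ergodicity criterion, and Section~\ref{sec:drift} studies the drift.
They are combined in Section~\ref{sec:ergodic} to prove Theorem~\ref{thm:parity}.
Theorems~\ref{thm:A} and~\ref{thm:dim} are deduced in Section~\ref{sec:dimension}.

\subsection{Relation with other results in the literature}
The only earlier proof of Theorem~\ref{thm:A} that we know is the one in~\cite{Art}, which builds on work of K.~Fr\k{a}czek and C.~Ulcigrai~\cite{FU}.
It fixes a rational slit, follows the action of $\SL(2,\ZZ)$ on the homology of a genus two surface, and finds products of ten parabolic matrices that act trivially on the relevant classes.
It then applies criteria of H.~Masur, of P.~Hubert and B.~Weiss, and of K.~Schmidt.
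Here Lemma~\ref{lem:drift} replaces the homology computation, and a single direct argument replaces the three criteria.
The intermediate theorem of~\cite{Art} on a fixed rational slit is neither used nor reproved.

Several ingredients are borrowed.
The flat model is that of~\cite{FS1}, and the folded torus is due to D.~Panov~\cite{Panov}.
Using cylinders that lift to strips to obtain ergodicity is the idea of Hubert and Weiss~\cite{HW}, applied to Eaton lenses in~\cite{Art}.
Proposition~\ref{prop:criterion} is a form of the classical essential value argument, including the passage to a quotient group; see~\cite{Schmidt} and~\cite[Corollary~2.8]{CF}.
Weierstrass points on core curves were used to determine lifts of cylinders in~\cite{HLT}.
Fixing the rotation number and then choosing the length of the slit goes back to W.~Veech~\cite{Veech}.
As in~\cite{Art}, one unit of dimension comes from the shear that fixes vertical vectors.
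What we believe to be new is the parity condition, together with its use modulo the drift.

Ergodic configurations with several lenses per period are constructed in~\cite{FS2}.
P.~Berk and E.~Lanneau~\cite{BL} prove ergodicity for abelian covers of half-translation surfaces defined by generic slits.
These results concern other families of surfaces and are not needed here.

\section{Background}\label{sec:background}
Until Section~\ref{sec:dimension}, we fix an $R$-admissible lattice $\Lambda\in\sL$ and write $T=\RR^2/\Lambda$.
The area of a $\Lambda$-periodic set means the area of its image in $T$.

\subsection{Flat lenses}
Replace each lens by its horizontal diameter, called a \emph{slit}.
On $X=\RR^2\times\{\pm1\}$, let $\phi_t$ move $(x,\epsilon)$ with velocity $(0,\epsilon)$, and make it jump to $(2\lambda-x,-\epsilon)$ when it hits the slit centred at $\lambda$.
We ignore the null set of orbits that hit an endpoint of a slit.
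This flow agrees with the Eaton flow outside the discs, and it joins the same entry and exit points of each disc.
Invariant sets of the two flows therefore correspond, null sets to null sets, and it is enough to study $\phi_t$.

Let $G$ be the group of maps $x\mapsto\pm x+\lambda$ with $\lambda\in\Lambda$.
It contains $\Lambda$ with index two, and every subgroup of $\Lambda$ is normal in $G$.
It acts on $X$, with the half-turns reversing $\epsilon$, and this action commutes with $\phi_t$.
Write $x^+=(x,1)$.
Since every jump is a half-turn in $G$, we have
\begin{equation}\label{eq:unfold}
\phi_t(x^+)=g\cdot\bigl(x+(0,t)\bigr)^+,
\end{equation}
where $g\in G$ is the product of the half-turns about the centres of the slits crossed by the segment from $x$ to $x+(0,t)$.
Hence, for $v=(a,b)\in\Lambda$ with $b>0$, there is a \emph{return element} $\gamma_v(x)\in G$ such that
\begin{equation}\label{eq:return}
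\phi_b(x^+)=\gamma_v(x)\cdot\bigl(x-(a,0)\bigr)^+.
\end{equation}
It belongs to $\Lambda$ if and only if the segment from $x$ to $x+(0,b)$ crosses an even number of slits.

\subsection{Two tori over one sphere}
The quotient $S=T/\pm$ is a sphere.
The double cover $T\to S$ is branched at $0$ and at the three points of order two, which we call \emph{half-periods}.
By admissibility, no half-period lies on the slit.
Let $z=(R,0)$, an endpoint of the slit.

Cut the plane along every slit, and close each cut by folding each of its two banks in half about its midpoint.
The result $\Pi$ is again a topological plane, in which the rays of $\phi_t$ are continuous paths.
The quotient $E=\Pi/\Lambda$ is a torus with $H_1(E;\ZZ)=\Lambda$: the class of a loop is the displacement of its lifts to $\Pi$.

The map $x\mapsto-x$ acts on $E$, exchanging the two banks of the slit, and $E/\pm=S$.
Indeed, both $E/\pm$ and $T/\pm$ identify the four points at abscissae $\pm u$ on the two banks, and away from the slit $E$ and $T$ coincide.
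The fixed points in $E$ are the half-periods and the point into which $z$ and $-z$ have been glued.
Thus
\begin{center}
\emph{$E\to S$ is a double cover branched at $z$ and the three half-periods, but not at $0$.}
\end{center}

\subsection{Hausdorff dimension}
We use three facts from~\cite[Example~4.6, Product formula~7.2 and Corollary~7.12]{Falconer}.
The third is needed only for Theorem~\ref{thm:dim}.
\begin{enumerate}[(H1)]
\item Let $F_0\supset F_1\supset\cdots$ be finite unions of disjoint compact intervals whose maximal length tends to zero.
Suppose that each interval of $F_{n-1}$ contains at least $m_n\geq2$ intervals of $F_n$, separated by gaps of length at least $\epsilon_n$, where $0<\epsilon_{n+1}<\epsilon_n$.
Then
\[
\dim_H\bigcap_nF_n\geq\liminf_{n\to\infty}\frac{\log(m_1\cdots m_{n-1})}{-\log(m_n\epsilon_n)}.
\]
\item If $F\subset\RR^d$ is a non-empty Borel set and $K$ is a non-degenerate interval, then $\dim_H(F\times K)\geq\dim_HF+1$.
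\item If $F\subset\RR^2$ and its vertical slices over all points of a non-empty set $A\subset\RR$ have dimension at least $t>0$, then $\dim_HF\geq\dim_HA+t$.
\end{enumerate}

\section{Ergodicity criterion}\label{sec:criterion}
The following criterion enlarges the group of symmetries of an invariant set, one cyclic step at a time.
Invariance is always understood almost everywhere.

\begin{prop}\label{prop:criterion}
Assume that the vertical linear flow on $T$ is ergodic, and let $N\subset N'$ be normal subgroups of $G$ with $N'/N$ cyclic.
Suppose that there are vectors $v_n=(a_n,b_n)\in\Lambda$, with $b_n>0$ and $a_n\to0$, and $\Lambda$-periodic sets $B_n$, with areas bounded away from zero, such that $\gamma_{v_n}(x)$ represents a generator of $N'/N$ for all $x\in B_n$.

Then every measurable $f\colon X\to\{0,1\}$ that is invariant under $\phi_t$ and under $N$ is invariant under $N'$.
\end{prop}

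\begin{proof}
For $x\in\RR^2$ define $f_x\colon G\to\{0,1\}$ by $f_x(g)=f(g\cdot x^+)$.
The function $f$ is invariant under a normal subgroup if and only if almost every $f_x$ is constant on the cosets of that subgroup.
Put $x_n=x-(a_n,0)$.
By~\eqref{eq:return}, for almost every $x$,
\[
f_x(g)=f_{x_n}\bigl(g\,\gamma_{v_n}(x)\bigr)\qquad\text{for all $g$ and $n$.}
\]
Translations are continuous in $L^1_{\mathrm{loc}}$ and $G$ is countable.
Passing to a subsequence, we may therefore assume that $f_{x_n}\to f_x$ pointwise on $G$ for almost every $x$.

The points lying in infinitely many $B_n$ form a set of positive area.
Take a typical such $x$.
A cyclic group has finitely many generators, so there is a generator $\gamma N$ of $N'/N$ that contains $\gamma_{v_n}(x)$ for infinitely many $n$.
For these $n$ we have $f_x(g)=f_{x_n}(g\gamma)$, and in the limit $f_x(g)=f_x(g\gamma)$ for all $g$.
So $f_x$ is constant on the cosets of $N'$.

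As $N'$ is normal, this property passes to right translates of $f_x$.
These include $f_{x+\lambda}$ for $\lambda\in\Lambda$ and, by~\eqref{eq:unfold}, $f_{x+(0,t)}$.
The property thus defines a subset of $T$ of positive area that is invariant under the vertical flow, so it holds almost everywhere.
\end{proof}

\section{Cylinders and their drift}\label{sec:drift}
Let $\|s\|$ be the distance from $s$ to the nearest integer.
Call a primitive vector $v=(a,b)\in\Lambda$ \emph{regular} if $b>0$ and $2Rb\notin\ZZ$.
For such $v$, the map $x\mapsto x\wedge v$ from $T$ to $\RR/\ZZ$ preserves Lebesgue measure, and its level sets are the closed geodesics in direction $v$.
Since $z\wedge v=Rb$, the geodesics through $\pm z$ cut $T$ into an \emph{even} and an \emph{odd cylinder},
\[
\bigl\{\|x\wedge v\|>\|Rb\|\bigr\}\qquad\text{and}\qquad\bigl\{\|x\wedge v\|<\|Rb\|\bigr\},
\]
of areas $1-2\|Rb\|$ and $2\|Rb\|$.
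Their \emph{cores} are the level sets of $\frac12$ and $0$ respectively.

The even core is symmetric under $x\mapsto-x$ and contains the two half-periods other than $v/2$.
It projects to a simple arc $A_v\subset S$ that joins two branch points of $E\to S$ and avoids the other two.
The preimage of $A_v$ in $E$ is therefore a simple closed curve.
Its homology class, defined up to sign, is the \emph{drift} $h(v)\in\Lambda$.

\begin{lemma}\label{lem:return}
Let $v=(a,b)$ be regular.
Then $\gamma_v(x)=\pm h(v)$ on a $\Lambda$-periodic set of area at least $1-2\|Rb\|-|ab|$, and $\gamma_v(x)\notin\Lambda$ on a $\Lambda$-periodic set of area at least $2\|Rb\|-|ab|$.
\end{lemma}

\begin{proof}
Let $\sigma_x$ be the loop in $T$ that moves from $x$ by $(0,b)$ and then by $(a,0)$.
Along it, the function $\,\cdot\wedge v$ sweeps an arc of length $|ab|$.
So each cylinder contains $\sigma_x$ for all its points $x$ outside a set of area at most $|ab|$.
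For these $x$, the loop is homotopic to the core within the cylinder.
We discard the null set of $x$ for which $\sigma_x$ meets a half-period or its horizontal side meets the slit.

Neither cylinder contains an endpoint of the slit, so $\sigma_x$ and the core cross the slit equally often modulo $2$.
The crossing points of a core are symmetric about $0$, and they include $0$ only for the odd core.
Hence $\gamma_v(x)\notin\Lambda$ in the odd cylinder, and $\gamma_v(x)\in\Lambda$ in the even one.

In the even case, consider the path in $\Pi$ that follows the ray from $x^+$ for time $b$ and then moves by $(a,0)$.
By~\eqref{eq:return} its displacement is $\gamma_v(x)$, and by~\eqref{eq:unfold} it has the same projection to $S$ as $\sigma_x$.
The image of the even cylinder in $S$ is a disc.
Over this disc, the double covers $T\to S$ and $E\to S$ have the same two branch points, so they are isomorphic.
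An isomorphism carries the core to the preimage of $A_v$, and one of the loops $\pm\sigma_x$ to the image of our path in $E$.
That image therefore has class $\pm h(v)$.
\end{proof}

The next lemma is all we need to know about the drift.

\begin{lemma}\label{lem:drift}
Let $v=(a,b)$ and $v'=(a',b')$ be regular.
\begin{enumerate}[\upshape(i)]
\item If $|v\wedge v'|=1$, then $h(v)$ and $h(v')$ form a basis of $\Lambda$.
\item If $|v\wedge v'|=2$ and the integers nearest to $Rb$ and $Rb'$ have opposite parity, then $h(v')=\pm h(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two even cores cross at exactly $|v\wedge v'|$ points of $T$.

(i) The unique crossing is fixed by $x\mapsto-x$, so it is a half-period, and near it $E$ coincides with $T$.
The preimages of $A_v$ and $A_{v'}$ in $E$ thus meet only once, transversally.
Their intersection number is $\pm1$, so they form a basis of $H_1(E;\ZZ)$.

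(ii) The vectors are primitive and their determinant is even, so $v\equiv v'$ modulo $2\Lambda$.
The cores therefore cross precisely at the two half-periods other than $v/2$.
The parallelogram
\[
D=\bigl\{x\in\RR^2:|x\wedge v|<\tfrac12,\ |x\wedge v'|<\tfrac12\bigr\}
\]
embeds in $T$, and its image $D/\pm$ in $S$ is a disc bounded by $A_v$ and $A_{v'}$.

For $\lambda\in\Lambda$ we have $\lambda\wedge v\equiv\lambda\wedge v'\pmod2$.
So at every point $x$ of $D+\Lambda$, the integers nearest to $x\wedge v$ and $x\wedge v'$ have the same parity.
This fails at $x=z$ by hypothesis, and at $x=v/2$, where the two values are $0$ and $\pm1$.
Hence the disc contains no branch point of $E\to S$.
The arc $A_v$ can be moved across it to $A_{v'}$ by an isotopy fixing the branch points, and this isotopy lifts to $E$.
\end{proof}

\section{Construction of ergodic flows}\label{sec:ergodic}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
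By~(b), $a_n\to0$.
If $\Lambda$ contained a vector $(0,c)\neq0$, the integers $v_n\wedge(0,c)=ca_n$ would eventually vanish, contradicting~(a).
So the vertical linear flow on $T$ is ergodic.

From now on $n$ is large.
By~(c), we can write $Rb_n=k_n+s_n$, where $k_n$ is an integer of the same parity as $n$ and $\frac3{10}-o(1)\leq s_n\leq\frac25+o(1)$.
Thus $v_n$ is regular, and Lemma~\ref{lem:drift}(ii) gives $h(v_n)=\pm h$ for a fixed $h\in\Lambda$.

As $v_n\equiv v_{n+1}$ modulo $2\Lambda$, the vector $w_n=(a_n',b_n')=\frac12(v_n+v_{n+1})$ lies in $\Lambda$.
It satisfies $|v_n\wedge w_n|=1$ and $a_n'\to0$.
Since $k_n+k_{n+1}$ is odd,
\[
1-2\|Rb_n'\|=s_n+s_{n+1}.
\]
So $w_n$ is regular, and $h(w_n)$ generates $\Lambda/\ZZ h$ by Lemma~\ref{lem:drift}(i).
Moreover, $|a_{n+1}b_n|\leq|a_{n+1}b_{n+1}|\to0$, so
\[
|a_n'b_n'|=\tfrac14|a_nb_{n+1}|+o(1)=\tfrac14|v_n\wedge v_{n+1}|+o(1)=\tfrac12+o(1).
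\]

Lemma~\ref{lem:return} now supplies the sets required by Proposition~\ref{prop:criterion} for each step of the chain $\{0\}\subset\ZZ h\subset\Lambda\subset G$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
N\subset N'&\text{vectors}&\text{return element}&\text{lower bound for the area, up to }o(1)\\ \hline
\{0\}\subset\ZZ h&v_n&\pm h&1-2s_n\geq\frac15\\
\ZZ h\subset\Lambda&w_n&\pm h(w_n)&s_n+s_{n+1}-\frac12\geq\frac1{10}\\
\Lambda\subset G&v_n&\text{a half-turn}&2s_n\geq\frac35
\end{array}
\]
Applying the proposition three times, we find that the indicator function $f$ of any $\phi_t$-invariant set is $G$-invariant.
By~\eqref{eq:unfold}, $x\mapsto f(x^+)$ is then a function on $T$ invariant under the vertical flow.
Hence it is constant almost everywhere, and so is $f$.
\end{proof}

\section{Hausdorff dimension of the ergodic lattices}\label{sec:dimension}
For $\alpha,\tau\in\RR$ and $r>0$, put
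\[
\Lambda(\alpha,r,\tau)=M\ZZ^2,\qquad
M=\begin{pmatrix}1/r&0\\ \tau&r\end{pmatrix}\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix}.
\]
These are smooth coordinates on the matrices of $\SL(2,\RR)$ with positive upper left entry, and such matrices represent a dense subset of $\sL$.
So a non-empty open set $U$ of $R$-admissible lattices contains the bi-Lipschitz image of a box $I\times J\times K$ of non-degenerate compact intervals.
We fix such a box.

Let $\alpha=[c_0;c_1,c_2,\dots]$ be irrational, with convergents $p_k/q_k$.
Call $\alpha$ \emph{good} if $c_{2n}=2$ for all large $n$ and $c_{2n+1}\to\infty$.
Good numbers are dense, because their first digits are arbitrary.
Define
\[
J_\alpha=\bigl\{r\in J: Rq_{2n}r-n\in\bigl[\tfrac3{10},\tfrac25\bigr]+2\ZZ\text{ for all large }n\bigr\}.
\]

\begin{lemma}\label{lem:cantor}
Let $\alpha\in I$ be good.
Then $\dim_HJ_\alpha=1$, and the Eaton flow of $\Lambda(\alpha,r,\tau)$ is ergodic for all $r\in J_\alpha$ and $\tau\in K$.
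\end{lemma}

\begin{proof}
Let $v_n=(a_n,b_n)$ be the image under $M$ of the primitive vector $(p_{2n},q_{2n})$.
Then
\[
|a_n|=\frac{|p_{2n}-q_{2n}\alpha|}{r}<\frac1{r\,q_{2n}c_{2n+1}},\qquad
b_n=rq_{2n}+o(1),\qquad
|v_n\wedge v_{n+1}|=c_{2n+2}.
\]
After dropping finitely many terms, Theorem~\ref{thm:parity} applies and gives ergodicity.

Put $Q_n=Rq_{2n}$.
Since $Q_n/Q_{n-1}\to\infty$, we have $n=o(\log Q_{n-1})$.
The $n$-th condition defining $J_\alpha$ selects intervals of length $1/(10Q_n)$, repeated with period $2/Q_n$.
Their gaps are longer than $\epsilon_n=1/Q_n$.
For large $n$, every interval of level $n-1$ contains at least $m_n=\lceil Q_n/(40Q_{n-1})\rceil\geq2$ intervals of level $n$.
Starting from one interval of high level inside $J$, fact~(H1) gives
\[
\dim_HJ_\alpha\geq\liminf_{n\to\infty}\frac{\log Q_{n-1}-O(n)}{\log Q_{n-1}+\log40}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
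For $R<1/2$ the lattice $\ZZ^2$ is $R$-admissible, so we can take $U$ to be the set of all $R$-admissible lattices.
Choose one good $\alpha\in I$.
By Lemma~\ref{lem:cantor} and~(H2), the set $\{\alpha\}\times J_\alpha\times K$ parametrises ergodic lattices and has dimension $2>3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We now let $\alpha$ vary as well, in a set of the kind studied by I.~J.~Good~\cite{Good}.
Fix $n_0\geq1$ and digits $c_0,\dots,c_{2n_0}$ that force $\alpha\in I$.
Let $A$ be the set of numbers that begin with these digits and satisfy $n<c_{2n-1}\leq2n$ and $c_{2n}=2$ for all $n>n_0$.
They are all good.
On $A$ we have $q_{2n}\leq7n\,q_{2n-2}$ for $n>n_0$, so $q_{2n}\leq C\,7^nn!$ for a constant $C$.
Take as intervals of level $n$ those determined by the allowed digits $c_0,\dots,c_{2n}$, so that $m_n=n$.
Each lies between the two intervals obtained by changing $c_{2n}$ to $1$ and to $3$.
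These are gaps, of length at least $1/(8q_{2n}^2)$.
By~(H1),
\[
\dim_HA\geq\liminf_{n\to\infty}\frac{\log(n-1)!-O(1)}{2\log n!+O(n)}=\frac12.
\]
By Lemma~\ref{lem:cantor} and~(H3), the Borel set $F=\{(\alpha,r):\alpha\in A,\ r\in J_\alpha\}$ has dimension at least $3/2$.
The set $F\times K$ parametrises ergodic lattices in $U$, and by~(H2) its dimension is at least $5/2$.
\end{proof}

\end{document}
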